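# A short proof of Lee's characterization of operator Hilbert spaces by unconditionality

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. H. Lee proved that unconditionality with respect to a suitably bounded orthonormal basis of a noncommutative $L_2$-space characterizes the operator Hilbert spaces. We give a short proof of the full theorem, with a better constant. After the basis is tensored with permutation matrices, every rotation of it is implemented by an explicit completely positive operator of uniformly bounded norm. The proof uses no random matrices, type, cotype, $K$-convexity, summing norms or vector-valued duality.

## 1. Introduction

Let $M$ be a QWEP von Neumann algebra and $\Phi=(\phi_i)_{i\ge1}$ an orthonormal system in $L_2(M)$. Put
$$K=\Big\|\sup_i|\phi_i|\Big\|_2=\inf\big\{\|a\|_4\|b\|_4:\ \phi_i=ay_ib,\ y_i\in M,\ \|y_i\|\le1\text{ for all }i\big\}.$$

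Let $\mathbb F$ be the free group on generators $g_1,g_2,\dots$. An operator space $E$ is *locally-$C^*(\mathbb F)$* if
$$d_f(E)=\sup_{E_0\subset E,\ \dim E_0<\infty}\ \inf_{G\subset C^*(\mathbb F)}d_{cb}(E_0,G)<\infty .$$
It is *$\Phi$-unconditional* if there is a constant $C$ such that
$$C^{-1}\Big\|\sum_i\phi_i\otimes x_i\Big\|_{L_2(M;E)}\le\Big\|\sum_i\phi_i\otimes u_i\otimes x_i\Big\|_{L_2(M\otimes M_k;E)}\le C\Big\|\sum_i\phi_i\otimes x_i\Big\|_{L_2(M;E)}\tag{1}$$
for all finite families $x_i\in E$, all $k$, and all unitaries $u_i\in M_k$. Here $M_k$ carries its normalized trace. The least such $C$ is denoted $\Phi_{unc}(E)$.

**Theorem.** *Let $M$ be a QWEP von Neumann algebra that is not subhomogeneous, and let $\Phi$ be a complete orthonormal system in $L_2(M)$ with $K<\infty$. A locally-$C^*(\mathbb F)$ operator space $E$ is $\Phi$-unconditional if and only if it is completely isomorphic to $OH(I)$ for some set $I$. In that case*
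$$\Phi_{unc}(E)\le d_{cb}(E,OH(I))\le16\,K^2\,d_f(E)^3\,\Phi_{unc}(E)^2 .$$

**Previous results.** The Banach space prototype is due to Defant and Junge [2]. The equivalence above is the main theorem of Lee [6]. His upper bound is a universal multiple of $L^2(1+\log L)$, where $L=K\,d_f(E)^4\,\Phi_{unc}(E)$. García-Cuerva and Parcet [3] and Arhancet [1] characterize $OH$ under different hypotheses.

Lee's is the only earlier proof that I know. It obtains a circular version of cotype 2 for $E$ and $E^*$ from a contraction principle, random matrix models and completely 2-summing norms. It then develops circular $K$-convexity to pass from cotype to type. It ends with a bootstrap based on Pisier's logarithmic bound for the $K$-convexity constant.

**What is new.** The proof and the bound are new. The bound has no logarithm, and $d_f(E)^3$ replaces $d_f(E)^8$. The argument is summarized by
$$\phi_i\otimes u_i\ \longleftrightarrow\ \lambda_i\ \longleftrightarrow\ c_i\otimes u_i\ \longleftrightarrow\ c_i .$$
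Here the $\lambda_i$ are the free generators, the $u_i$ come from finite quotients of $\mathbb F$, and the $c_i$ are circular elements. Each double arrow is a completely positive operator between Hilbert spaces, together with its adjoint. The first two come from one elementary lemma. Since circular systems can be rotated, so can $(\phi_i\otimes u_i)$.

Lee already uses the rotation invariance of circular systems, and the absorption of unitaries by free generators, which goes back to Fell. Comparing free sequences through completely positive or decomposable maps also appears in Pisier [10]. The point here is that the adjoint of the absorbing map gives the reverse comparison at no cost.

We use no lemma of [6]. Two known general tools are needed: Junge's extension property for completely positive maps, and Pisier's criterion for isomorphism with $OH$. Both are proved below.

## 2. Definitions and standard facts

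**Scalar spaces.** We use Haagerup's spaces $L_p(P)$; see [11]. A bounded operator $S:L_2(P)\to L_2(P')$ is *completely positive* (c.p.) if every $\mathrm{id}_{M_k}\otimes S$ preserves positivity. The positive cones are self-dual, so **the Hilbert space adjoint of a c.p. operator is c.p.** We also use three standard facts.

* **(S1)** If $h\in L_2(P)_+$, $a\in L_4(P)$ and $aa^*\le h$, then $a=h^{1/2}v$ for a contraction $v\in P$. Hence every $\xi$ with $0\le\xi\le h$ equals $h^{1/2}zh^{1/2}$ for a unique $z\in s(h)Ps(h)$, and $0\le z\le1$. Here $s(h)$ is the support of $h$.
* **(S2)** Let $Q$ have a faithful normal tracial state, and let $Q_0$ be a weak\*-dense unital $*$-subalgebra. By Kaplansky's density theorem, the elements $ff^*$ with $f\in M_k(Q_0)$ are dense in $L_2(M_k\otimes Q)_+$. So complete positivity can be tested on them.
* **(S3)** (Raynaud [12].) Given von Neumann algebras $P_s$ and an ultrafilter $\mathcal U$, there is a von Neumann algebra $P_{\mathcal U}$ with $L_p(P_{\mathcal U})=\prod_{\mathcal U}L_p(P_s)$ for $1\le p<\infty$. The algebra $\prod_sP_s$ maps $*$-homomorphically onto a weak\*-dense subalgebra of $P_{\mathcal U}$. Its actions on these spaces, as well as products, adjoints and positive cones, are given coordinatewise.

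**Vector-valued spaces.** Tensor products with $E$ are algebraic. For $P$ injective and semifinite, Pisier's norm on $L_2(P)\otimes E$ is
$$\|X\|=\inf\big\{\|a\|_4\,\|y\|_{P\otimes_{\min}E}\,\|b\|_4:\ X=ayb\big\}.\tag{2}$$
For $M_n$ with its unnormalized trace, we write $S_2^n$ and $S_2^n(E)$. The following facts are in [9, Chapters 1 and 3].

* **(V1)** We have $\|\xi\otimes x\|=\|\xi\|_2\|x\|$. The norm is unchanged when $E$ is enlarged, and $\|\mathrm{id}\otimes v\|\le\|v\|_{cb}$ for $v:E\to E'$.
* **(V2)** For $E=OH(I)$, the norm is the Hilbert space tensor norm.
* **(V3)** Block diagonal matrices satisfy $\|x\oplus y\|^2=\|x\|^2+\|y\|^2$ in $S_2^n(E)$. Also $\|v\|_{cb}=\sup_n\|\mathrm{id}\otimes v:S_2^n(E)\to S_2^n(E')\|$.

For general $P$, call a c.p. isometry $\iota:L_2(P)\to\prod_{\mathcal U}L_2(P_s)$, with all $P_s$ injective and semifinite, a *model* of $P$. A model defines the norm
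$$\Big\|\sum_j\xi_j\otimes x_j\Big\|_{L_2(P;E)}=\lim_{s,\mathcal U}\Big\|\sum_j(\iota\xi_j)_s\otimes x_j\Big\|_{L_2(P_s;E)}.\tag{3}$$
A QWEP algebra embeds in such a $P_{\mathcal U}$ with a normal conditional expectation, and the induced map on $L_2$ is a model. With this model, (3) is Junge's definition, the one used in [6]; see also [13, §4]. Properties (V1) and (V2) pass to the limit (3).

An iterated ultraproduct is an ultraproduct. So if algebras $P_m$ have models $\iota_m$, then $(\iota_m)_m$ is a model for any ultraproduct $\prod_\omega L_2(P_m)$. For this model,
$$\Big\|\sum_j(\xi_{j,m})_m\otimes x_j\Big\|=\lim_{m,\omega}\Big\|\sum_j\xi_{j,m}\otimes x_j\Big\|_{L_2(P_m;E)}.\tag{4}$$

**Extension property (Junge).** *If $P$ and $P'$ have models and $S:L_2(P)\to L_2(P')$ is c.p., then*
$$\|S\otimes\mathrm{id}_E\|\le d_f(E)\,\|S\|.\tag{5}$$

This is part of the foundations of the theory. With $S=\mathrm{id}$, it shows that the choice of model does not matter, up to the factor $d_f(E)$. A proof is given in the Appendix. We fix arbitrary models of $M$ and of the algebras $M\otimes M_k$.

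## 3. Rotations are implemented by completely positive operators

The operator space $E$ plays no role in this section.

Let $\mathcal N$ be the group von Neumann algebra of $\mathbb F$. The unitaries $(\lambda_g)_{g\in\mathbb F}$ form an orthonormal basis of $L_2(\mathcal N)$. Write $\lambda_i=\lambda_{g_i}$.

Since $\mathbb F$ is residually finite, it has finite quotients $G_m$ such that each $g\ne e$ has nontrivial image in $G_m$ for all large $m$. The regular representation of $G_m$ gives a representation $g\mapsto u_g^m\in M_{k_m}$ of $\mathbb F$ by permutation matrices. For $g\neq g'$, the matrices $u^m_g$ and $u^m_{g'}$ are orthogonal in $L_2(M_{k_m})$ for all large $m$. Write $u_i^m=u_{g_i}^m$.

Fix a free ultrafilter $\omega$ on $\mathbb N$. For a von Neumann algebra $P$ and a sequence $(z_i)$ in $L_2(P)$, put
$$\mathcal H(P)=\prod_\omega L_2(P\otimes M_{k_m}),\qquad \widetilde z_i=(z_i\otimes u_i^m)_m\in\mathcal H(P).$$

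**Lemma 1.** *Let $z_i=h^{1/2}y_ih^{1/2}$, $i\ge1$, be unit vectors in $L_2(P)$, where $h\in L_2(P)_+$ and the $y_i\in P$ are contractions. Then there is a c.p. operator $S:L_2(\mathcal N)\to\mathcal H(P)$ with*
$$\|S\|\le\|h\|_2,\qquad S\lambda_i=\widetilde z_i,\qquad S^*\widetilde z_i=\lambda_i .$$

*Proof.* By freeness there is a unitary representation $g\mapsto w_g\in M_2(P)$ of $\mathbb F$ with
$$w_{g_i}=\begin{pmatrix}y_i&(1-y_iy_i^*)^{1/2}\\(1-y_i^*y_i)^{1/2}&-y_i^*\end{pmatrix}.$$
Define
$$S\lambda_g=\big(h^{1/2}(w_g)_{11}h^{1/2}\otimes u_g^m\big)_m .$$
These vectors are pairwise orthogonal because of their second factors. By Hölder's inequality their norms are at most $\|h\|_2$. So $S$ extends to $L_2(\mathcal N)$ with $\|S\|\le\|h\|_2$, and $S^*S\lambda_g=\|S\lambda_g\|^2\lambda_g$. Since $S\lambda_i=\widetilde z_i$ is a unit vector, $S^*\widetilde z_i=\lambda_i$.

On the group algebra $\mathbb C\mathbb F$, the $m$-th coordinate of $S$ is $f\mapsto r\rho_m(f)r^*$. Here $\rho_m$ is the $*$-homomorphism $\lambda_g\mapsto w_g\otimes u_g^m$, and $r$ is the row $(h^{1/2}\otimes1,\ 0)$. By (S2) and (S3), $S$ is c.p. ∎

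Let $(c_i)_{i\ge1}$ be Voiculescu's circular system, generating a von Neumann algebra $\mathcal C$ with a faithful normal tracial state $\tau$. We need only the following standard properties [8]:
$$\|c_i\|=2,\qquad\tau(c_ic_j^*)=\delta_{ij},\qquad\tau(c_ic_j)=0,$$
and, for $a_1,\dots,a_r$ in the linear span of the $c_i$ and $c_i^*$,
$$\tau(a_1\cdots a_r)=\sum_\pi\ \prod_{\{p<q\}\in\pi}\tau(a_pa_q).\tag{6}$$
The sum runs over the noncrossing pairings $\pi$ of $\{1,\dots,r\}$.

**Lemma 2.** *Let $(z_i)$ and $h$ be as in Lemma 1, and let $(t_{ij})$ be an $n\times n$ unitary matrix. Then there is a c.p. operator $R$ on $\mathcal H(P)$ with*
$$\|R\|\le4\|h\|_2^2,\qquad R\widetilde z_j=\sum_{i=1}^nt_{ij}\widetilde z_i\quad(j\le n).$$

*Proof.* Extend $(t_{ij})$ by the identity to all indices. Each of the following sequences has the same $*$-moments as $(c_j)$.

(a) *The sequence $(\sum_it_{ij}c_i)_j$.* It has the same second moments, so (6) applies.

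(b) *The sequence $(c_j\otimes u_j^m)_j$, for each $m$.* Suppose a word in the $c_j,c_j^*$ has nonzero trace. By (6), it has a noncrossing pairing that matches each letter with its adjoint. Cancelling adjacent pairs one after another shows that the same word in the unitaries $u_j^m$ equals $1$. So tensoring with these unitaries changes no moment.

Substituting these sequences into $*$-polynomials therefore defines isometries
$$\Gamma:L_2(\mathcal C)\to L_2(\mathcal C),\quad\Gamma c_j=\sum_it_{ij}c_i,\qquad\qquad W:L_2(\mathcal C)\to\mathcal H(\mathcal C),\quad Wc_j=\widetilde c_j .$$
Both are c.p. by (S2). Since $W$ is an isometry, $W^*\widetilde c_j=c_j$.

Let $S$ be given by Lemma 1 for $(z_i)$. Let $S_c$ be given by Lemma 1 for $(c_i)$, using the positive element $2\cdot1$ and the contractions $c_i/2$. Then $\|S_c\|\le2$. Put
$$R=S\,S_c^*\,W\,\Gamma\,W^*S_c\,S^*.$$
This operator is c.p. and $\|R\|\le4\|h\|_2^2$. Its successive factors act by
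$$\widetilde z_j\mapsto\lambda_j\mapsto\widetilde c_j\mapsto c_j\mapsto\sum_it_{ij}c_i\mapsto\sum_it_{ij}\widetilde c_i\mapsto\sum_it_{ij}\lambda_i\mapsto\sum_it_{ij}\widetilde z_i .\qquad∎$$

## 4. Proof of the theorem

For any unitaries $u_i\in M_k$, the system $(\phi_i\otimes u_i)$ is orthonormal. So (V2) shows that $OH(I)$ satisfies (1) with $C=1$. By (V1), $\Phi_{unc}(E)\le d_{cb}(E,OH(I))$.

Conversely, assume that (1) holds with $C=\Phi_{unc}(E)$.

**Step 1. Every contraction $T$ on $L_2(M)$ satisfies $\|T\otimes\mathrm{id}_E\|\le16K^2C^2d_f(E)$.**

Take a factorization $\phi_i=ay_ib$ with $\|y_i\|\le1$, scaled so that $\|a\|_4=\|b\|_4$. Put $h=aa^*+b^*b$, so that $\|h\|_2\le2\|a\|_4\|b\|_4$. By (S1), applied to $a$ and $b^*$, we have $\phi_i=h^{1/2}y_i'h^{1/2}$ for some contractions $y_i'\in M$. So Lemma 2 applies to $(\phi_i)$.

Let $H_n=\operatorname{span}\{\phi_1,\dots,\phi_n\}$. For $X=\sum_{i\le n}\phi_i\otimes x_i$, put $\widetilde X=\sum_{i\le n}\widetilde\phi_i\otimes x_i$. By (1) and (4),
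$$C^{-1}\|X\|\le\|\widetilde X\|\le C\|X\|.$$
Let $T$ be a unitary on $H_n$, and put $Y=(T\otimes\mathrm{id})X$. Lemma 2 gives a c.p. operator $R$ with $\widetilde Y=(R\otimes\mathrm{id})\widetilde X$. By (5),
$$\|Y\|\le C\|\widetilde Y\|\le C\,d_f(E)\,\|R\|\,\|\widetilde X\|\le4\|h\|_2^2\,C^2d_f(E)\,\|X\|.$$
Taking the infimum over factorizations replaces $4\|h\|_2^2$ by $16K^2$.

The same bound holds for contractions on $H_n$, since they are convex combinations of unitaries. Finally, let $T$ be a contraction on $L_2(M)$, let $X\in L_2(M)\otimes E$, and let $Q_n$ be the orthogonal projection onto $H_n$. Apply the bound to $Q_nT|_{H_n}$ and $(Q_n\otimes\mathrm{id})X$. Since $\Phi$ is complete, $Q_n\to\mathrm{id}$ strongly, and (V1) lets us pass to the limit.

**Step 2. Every contraction $T$ on $S_2^n$ satisfies $\|T\otimes\mathrm{id}_E\|\le D$, where $D=16K^2C^2d_f(E)^3$.**

Since $M$ is not subhomogeneous, it has a nonzero summand of type II, of type III, or of type I$_k$ with $k\ge n$ (possibly infinite). So it contains a nonzero system of matrix units $(e_{jk})_{j,k\le n}$. Choose a positive unit vector $\xi\in e_{11}L_2(M)e_{11}$, and define
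$$J:S_2^n\to L_2(M),\qquad J\alpha=\sum_{j,k}\alpha_{jk}\,e_{j1}\xi e_{1k}.$$
The vectors $e_{j1}\xi e_{1k}$ are orthonormal, so $J$ is an isometry. It is c.p. because $J\alpha=r(\alpha\otimes\xi)r^*$ for the row $r=(e_{11},\dots,e_{n1})$.

Now write $T=J^*(JTJ^*)J$. Apply Step 1 to $JTJ^*$, and (5) to $J$ and $J^*$.

**Step 3. We have $d_{cb}(E,OH(I))\le D$ for some $I$.**

That this follows from Step 2 is Pisier's operator space form [9, Chapter 6] of a criterion of Lindenstrauss–Pełczyński [7] and Kwapień [5]. Here is the usual Hahn–Banach argument.

For a finite square matrix $x=(x_{jk})$ over $E$, let $\|x\|$ be its $S_2^n(E)$-norm, and put
$$q_x(\psi)=\sum_{j,k}|\psi(x_{jk})|^2\qquad(\psi\in E^*).$$
Suppose $q_x=q_y$. After padding with zeros, $x$ and $y$ have the same size $n$. Then $(\psi(x_{jk}))\mapsto(\psi(y_{jk}))$ is a well-defined linear isometry on a subspace of $S_2^n$. It extends to a contraction $T$ on $S_2^n$, and $(T\otimes\mathrm{id})x=y$. By Step 2,
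$$q_x=q_y\ \Longrightarrow\ \|y\|\le D\|x\|.\tag{7}$$

Since $q_{x\oplus y}=q_x+q_y$ and $q_{tx}=|t|^2q_x$, the functions $q_x-q_y$ form a real vector space $V$. For $f\in V$, put
$$p(f)=\inf\big\{D^2\|x\|^2-\|y\|^2:\ f=q_x-q_y\big\}.$$
This functional is positively homogeneous, and it is subadditive by (V3). By (7), $p(0)=0$. Hence $p(f)+p(-f)\ge0$, so $p$ is finite.

By Hahn–Banach there is a linear functional $\ell\le p$ on $V$. Evaluating it at $q_x$ and $-q_x$ gives
$$\|x\|^2\le\ell(q_x)\le D^2\|x\|^2.\tag{8}$$
Extend $\ell$ complex-linearly to $V+iV$. For $v,w\in E$, let $\langle v,w\rangle$ be its value at the function $\psi\mapsto\psi(v)\overline{\psi(w)}$, which lies in $V+iV$ by polarization. By (8) for $1\times1$ matrices, this is an inner product whose norm is equivalent to that of $E$.

Give this Hilbert space its $OH$ structure. By (V2),
$$\ell(q_x)=\sum_{j,k}\langle x_{jk},x_{jk}\rangle=\|x\|_{S_2^n(OH)}^2 .$$
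So (8) and (V3) give $d_{cb}(E,OH(I))\le D$. This proves the theorem. ∎

## Appendix. Junge's extension property

Property (5) is not new, and [6] quotes it without proof. We derive it from (2), (S1), (S3) and Kirchberg's theorem [4]: *if $B$ is an injective von Neumann algebra and $A=C^*(\mathbb F)$, then $B\otimes_{\min}A=B\otimes_{\max}A$.*

By (V1), it suffices to prove (5) with constant $1$ for finite-dimensional $E\subset A$. Let $\iota,\iota'$ be the two models. Replacing $S$ by $\iota'S\iota^*$, we may assume that $P$ and $P'$ are themselves ultraproducts of injective semifinite algebras $P_s$ and $P'_t$. Put $B=\prod_sP_s$ and $B'=\prod_tP'_t$.

Let $X\in L_2(P)\otimes E$ with $\|X\|<1$. Applying (2) coordinatewise gives $X=ayb$, where $a,b$ lie in the unit ball of $L_4(P)$ and $y$ lies in the unit ball of $B\otimes_{\min}E$. Since $B$ is injective, $\|y\|_{B\otimes_{\max}A}\le1$.

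Put $r=\operatorname{diag}(a,b^*)$ and consider the c.p. map
$$\theta:M_2(B)\to L_2(M_2(P')),\qquad\theta(z)=(\mathrm{id}_{M_2}\otimes S)(rzr^*).$$
Then $h=\theta(1)=\operatorname{diag}(h_1,h_2)$, where $h_1=S(aa^*)$ and $h_2=S(b^*b)$ have norm at most $\|S\|$. By (S1), applied at every matrix level, $\theta(z)=h^{1/2}\Psi(z)h^{1/2}$ for a c.p. contraction $\Psi:M_2(B)\to M_2(P')$.

Let $y'\in P'\otimes E$ be the $(1,2)$ entry of $(\Psi\otimes\mathrm{id})(e_{12}\otimes y)$. Since c.p. contractions act contractively on maximal tensor products,
$$(S\otimes\mathrm{id})X=h_1^{1/2}y'h_2^{1/2},\qquad\|y'\|_{P'\otimes_{\max}A}\le1 .$$

By (S3), $P'$ is a normal quotient of $(B')^{**}$, hence a direct summand of it. The commuting representations of $(B')^{**}$ and $A$ in $(B'\otimes_{\min}A)^{**}$ therefore give a $*$-homomorphism
$$P'\otimes_{\max}A\to(B'\otimes_{\min}A)^{**}.$$
It sends $y'$ into the unit ball of the subspace $(B')^{**}\otimes E=(B'\otimes_{\min}E)^{**}$. By Goldstine's theorem, there is a net $(y_\nu)$ in the unit ball of $B'\otimes_{\min}E$ whose images in $P'\otimes E$ converge to $y'$, weak\* in each coefficient.

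Thus $h_1^{1/2}y_\nu h_2^{1/2}\to(S\otimes\mathrm{id})X$ weakly in $L_2(P';E)$, which is isomorphic to a finite sum of copies of $L_2(P')$. By (2) and (3), each term of this net has norm at most $\|h_1^{1/2}\|_4\|h_2^{1/2}\|_4\le\|S\|$. Hence $\|(S\otimes\mathrm{id})X\|\le\|S\|$. ∎

## References

1. C. Arhancet, *Unconditionality, Fourier multipliers and Schur multipliers*, arXiv:1111.1664.
2. M. Defant and M. Junge, *Unconditional orthonormal systems*, Math. Nachr. 158 (1992), 233–240.
3. J. García-Cuerva and J. Parcet, *Quantized orthonormal systems: a non-commutative Kwapień theorem*, arXiv:math/0312245.
4. E. Kirchberg, *On non-semisplit extensions, tensor products and exactness of group C\*-algebras*, Invent. Math. 112 (1993), 449–489.
5. S. Kwapień, *Isomorphic characterizations of inner product spaces by orthogonal series with vector valued coefficients*, Studia Math. 44 (1972), 583–595.
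6. H. H. Lee, *Unconditionality with respect to orthonormal systems in noncommutative $L_2$ spaces*, arXiv:math/0610245.
7. J. Lindenstrauss and A. Pełczyński, *Absolutely summing operators in $\mathcal L_p$-spaces and their applications*, Studia Math. 29 (1968), 275–326.
8. A. Nica and R. Speicher, *Lectures on the Combinatorics of Free Probability*, Cambridge University Press, 2006.
9. G. Pisier, *Non-commutative vector valued $L_p$-spaces and completely $p$-summing maps*, Astérisque 247 (1998).
10. G. Pisier, *Completely Sidon sets in C\*-algebras*, arXiv:1705.08680.
11. G. Pisier and Q. Xu, *Non-commutative $L^p$-spaces*, in Handbook of the Geometry of Banach Spaces, Vol. 2, North-Holland, 2003, 1459–1517.
12. Y. Raynaud, *On ultrapowers of non commutative $L_p$ spaces*, J. Operator Theory 48 (2002), 41–68.
13. Q. Xu, *Operator space Grothendieck inequalities for noncommutative $L_p$-spaces*, Duke Math. J. 131 (2006), 525–574; arXiv:math/0505306.
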